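# Logarithmic divergence of the fixed point and a single slow mode in a shell model for advection of passive scalars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of the fixed point of the Jensen–Paladin–Vulpiani shell model, in which a scalar is advected by the GOY velocity field. Kockelkoren and Jensen observed numerically that the static scalar bends away from Obukhov–Corrsin scaling, and concluded that this scaling returns as the diffusivity $D$ vanishes. We prove that, at bounded Prandtl number, the scalar is to leading order $(-1)^{n-1}u_n$ times a quadratic polynomial in the shell index $n$. Its amplitude and its dissipation diverge like $\ln^2 D$, and its local exponent approaches $-1/3$ only logarithmically. The scalar stability matrix has exactly one slow eigenvalue, of order $1/\ln^2D$. All the others lie in a sector of the left half plane, with a gap independent of viscosity, diffusivity and the number of shells. The required properties of the viscous GOY fixed point are proved as well. Finally, the generalized Lyapunov exponents of positive order of the chaotic model equal those of its velocity part.

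## I. Introduction

A scalar $\Theta$ carried by a turbulent flow obeys
$$\partial_t\Theta+(\vec v\cdot\vec\nabla)\Theta=D\nabla^2\Theta+F_\Theta .$$
The theory of Obukhov and Corrsin [1] predicts that its fluctuations at wave number $k$ have size $k^{-1/3}$, with an amplitude that stays finite as $D\to0$. Rigorous results in this direction now exist for specially designed velocity fields [2,3]. In shell models, analytical work on the scalar has concentrated on random velocities [4–6].

Here the velocity solves its own nonlinear equation, the GOY model [7], and the scalar follows the model of Jensen, Paladin and Vulpiani [8]. The closest earlier work is that of Kockelkoren and Jensen [9], who reached three conclusions:

1. Numerically, the static scalar has no clean power law at finite $D$, but Obukhov–Corrsin scaling appears to be recovered as $D\to0$.
2. Perturbations of the scalar decay, because advection is antisymmetric. This argument gives a decay rate of order $D$.
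3. Numerically, the scalar is as chaotic as the velocity, but more intermittent.

We know of no later analysis of this static problem. The velocity fixed point has been studied numerically and by matching arguments [10–12]. Rigorous inviscid limits are known for simpler chains with nearest-neighbor coupling, both nonlinear [13] and linear [14], where the forced steady state has a limit with finite dissipation. The present model turns out to have no such limit.

Section II introduces the model. In Sec. III we derive the profile of the fixed point (Theorem 1), and in Sec. IV the eigenvalue spectrum and the sharp relaxation time (Theorem 2). These are the main results. Section V gives an elementary bound on the intermittency of the chaotic dynamics.

## II. The shell model

Let $k_n=k_0\lambda^n$ with $\lambda>1$ and $1\le n\le N$. All variables vanish outside this range. With $\beta=1-\delta$ and $f,g>0$, the equations are
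$$\Big(\frac d{dt}+\nu k_n^2\Big)u_n=iQ_n(u)^*+f\delta_{n1},\qquad \Big(\frac d{dt}+Dk_n^2\Big)\theta_n=i(B\theta)_n^*+g\delta_{n1},\tag{1}$$
where
$$Q_n(u)=k_nu_{n+1}u_{n+2}-\delta k_{n-1}u_{n-1}u_{n+1}-\beta k_{n-2}u_{n-1}u_{n-2},$$
$$\begin{aligned}2(B\theta)_n={}&k_n(u_{n-1}\theta_{n+1}-u_{n+1}\theta_{n-1})-k_{n-1}(u_{n-2}\theta_{n-1}+u_{n-1}\theta_{n-2})\\&+k_{n+1}(u_{n+1}\theta_{n+2}+u_{n+2}\theta_{n+1}).\end{aligned}\tag{2}$$
The forcing acts on the first shell, as in the static computations of [9,12].

Following [11], we extract from $u_n$ and $\theta_n$ a phase $e^{i\phi_n}$ of period three, with $\phi_1=0$ and $\phi_2+\phi_3=3\pi/2$. This replaces $i$ by $-1$ in (1). Real static solutions then satisfy
$$Q_n(u)+\nu k_n^2u_n=f\delta_{n1},\qquad (A\theta)_n=g\delta_{n1},\qquad A=B+\operatorname{diag}(Dk_n^2).\tag{3}$$
Since $B$ is antisymmetric, $A$ is invertible. Real perturbations of the scalar evolve with $-A$ and imaginary ones with $-A^T$, so it suffices to study $A$.

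In Secs. III and IV we fix $\lambda,k_0,\delta,f,g$ and an arbitrary bound $Pr_0$, and assume
$$\lambda^{-2}<\delta<1,\qquad \nu k_N^{4/3}\ge1,\qquad 0<\nu/D\le Pr_0,\qquad D\ \text{sufficiently small}.\tag{4}$$
The second condition says that the viscous scale is resolved. The standard case $\lambda=2$, $\delta=1/2$, $\nu=D$ is included.

Positive constants $c,C$, and those implicit in $O(\cdot)$ and in the two-sided estimate $\asymp$, depend only on the fixed parameters. They are independent of $\nu$, $D$ and $N$. Norms are Euclidean, and $r=\max(\beta,\lambda^{-1/3})<1$.

## III. Scaling of the fixed point

We begin with the velocity. The Kolmogorov fixed point of [12] is a solution of (3) with all $u_n>0$. As in [11,12], we use the triple products
$$\Delta_n=k_nu_{n-1}u_nu_{n+1}.$$
The next lemma makes rigorous the part of their description that we need.

**Lemma 1.** *A positive static velocity exists. For every such velocity, $\Delta:=\lambda fu_1/(2-\delta)\asymp1$, and there is a shell $M$ with $\nu k_M^{4/3}\asymp1$ such that*
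$$\begin{gathered}u_n\le Ck_n^{-1/3}\ \ (\text{all }n),\qquad u_n\asymp k_n^{-1/3}\ \ (n\le M),\\ \Delta_n\asymp1,\quad|\Delta_n-\Delta|\le C(r^n+r^{M-n})\ \ (2\le n\le M).\end{gathered}\tag{5}$$

*Proof.* Put $e_n=\lambda\nu k_n^2u_n^2$ and $\Pi_n=\sum_{j>n}e_j$. Multiplying (3) by $\lambda u_n$ and summing gives
$$\Pi:=\Pi_0=\lambda fu_1,\qquad \Pi_n=\Delta_{n+1}+\beta\Delta_n\quad(n\ge1).\tag{6}$$

*Existence.* In this step $\nu$ and $N$ are fixed, and constants may depend on them. Multiply $Q_n$ by $t\in[0,1]$ and add a small force $\eta>0$ on every shell. The energy balance bounds all solutions.

Suppose a nonnegative solution has $u_n=0$. Then no energy passes shell $n$, so $u_j=O(\eta)$ for $j>n$. But equation $n$ requires $tk_nu_{n+1}u_{n+2}\ge\eta$, which is impossible for small $\eta$. Thus no solution meets the boundary of the positive orthant. At $t=0$ there is a single nondegenerate positive solution, so the Brouwer degree gives a positive solution at $t=1$.

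Let $\eta\to0$ along a convergent subsequence. If the limit has a first vanishing component $u_n$, then all later components vanish by (6). Equation $n$ then forces $n=2$, and $u_1=f/(\nu k_1^2)$. In that case, along the subsequence, the energy balance of the shells $n\ge4$ gives $u_4=O(u_3+\eta)$. Equations 2 and 3 then give
$$\nu k_2^2u_2\ge(\delta k_1u_1-o(1))u_3,\qquad(\nu k_3^2+o(1))u_3\ge\beta k_1u_1u_2 .$$
Hence $\nu^4k_1^2k_2^2k_3^2\ge\delta\beta f^2$, which is false for small $\nu$. The limit is therefore positive.

*The inertial range.* Take any positive solution and put $W_n=k_n^{1/3}u_n$. By definition,
$$\frac{W_{n+3}}{W_n}=\frac{\Delta_{n+2}}{\Delta_{n+1}},\qquad\frac{e_{n+3}}{e_n}=\lambda^4\frac{\Delta_{n+2}^2}{\Delta_{n+1}^2},\qquad e_{n-1}e_ne_{n+1}=\lambda^3\nu^3k_n^4\Delta_n^2.\tag{7}$$
Let $M$ be the first shell with $\sum_{n\le M}e_n>\delta\Pi/2$, and put $\kappa=\nu k_M^{4/3}$. By (6), $\delta\Pi/2\le\Delta_n\le\Pi$ for $2\le n\le M$. For $n\ge2$ we also have
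$$\Delta_{n+1}-\Delta_n=-\beta(\Delta_n-\Delta_{n-1})-e_n,$$
so $\sum_n|\Delta_{n+1}-\Delta_n|\le2\Pi/\delta$.

By (7), $W_n\asymp W_{n'}$ whenever $n,n'\le M+1$ are congruent modulo 3. Thus $e_n$ grows geometrically along each residue class up to $M$. This has two consequences. First, some $j\in[M-2,M]$ has $e_j\ge c\Pi$. Second, since $W_1\asymp\Pi$ and $e_n\le\Pi$, we have $\kappa\Pi\le C$.

*The three residue classes are comparable.* Let $s_n=e_n/\Pi_{n-1}$, and fix $\delta'\in(\lambda^{-2},\delta)$. If $2\le n\le N-3$ and $s_n\le\delta-\delta'$, then
$$\Delta_{n+1}\ge\delta\Pi_{n-1}-e_n\ge\delta'\Pi_{n-1}\ge\delta'\Delta_n .$$
Using (7) and $\beta\Delta_{n+2}\le\Pi_{n+2}$, $\Delta_{n+2}\le\Pi_{n-1}$, we obtain
$$e_{n+2}\ge\lambda^4\delta'^2e_{n-1},\qquad s_{n+3}\le\frac{\lambda^4}{\beta\delta'^2}\,s_n.\tag{8}$$
Suppose $s_{n-1}\ge c$, and choose $I$ with $c(\lambda^4\delta'^2)^I>1$. If $n+3I\le N$ and $s_n$ were small enough, we could iterate (8) $I$ times and get $e_{n-1+3I}>\Pi_{n-2}$, which is absurd. So $s_n$ is also bounded below.

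Apply this twice, starting from $s_j\ge c$. If $N-M$ exceeds a suitable constant, we find
$$e_je_{j+1}e_{j+2}\ge c\,\Pi_{j-1}\Pi_j\Pi_{j+1}\ge c\,\Pi\Delta_{j+1}^2,$$
and (7) gives $\Pi\le C\kappa^3$. If $N-M$ is smaller, (4) gives $\kappa\ge c$, and $\Pi\le C\kappa^3$ follows from $\kappa\Pi\le C$.

The case $M=1$ would mean $\Pi\asymp1/\nu$ and $\kappa\asymp\nu$, so it is excluded. Therefore
$$e_{M-1}e_Me_{M+1}\asymp\kappa^3\Pi^2\ge c\Pi^3.$$
Each factor is at most $\Pi$, so each is $\asymp\Pi$, and $\kappa^3\asymp\Pi$. It follows that $W_n\asymp\Pi^{1/3}$ for $n\le M$. Since $W_1\asymp\Pi$, we get $\Pi\asymp\kappa\asymp1$.

For $n>M$, the upper bound on $u_n$ follows from $e_n\le\Pi$. Finally, (6) reads $\Delta_{n+1}-\Delta=-\beta(\Delta_n-\Delta)-\sum_{j\le n}e_j$, and the sum is $O(\lambda^{4(n-M)/3})$. This gives the last bound in (5). ∎

Fix any such velocity. We now turn to the scalar, and write
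$$\zeta_n=(-1)^{n-1}u_n,\qquad\theta_n=\zeta_nX_n,\qquad Y_n=X_n-X_{n+1},\qquad V_n=\Delta_nY_{n-1}-\Delta_{n+1}Y_{n+1}.\tag{9}$$
Terms containing a vanishing $\Delta_n$ are omitted, so $V_0=V_N=0$ and $V_1=-\Delta_2Y_2$. Substitution in (2) gives $2\zeta_n(B\theta)_n=V_n-V_{n-1}$. The equation $(A+\sigma)\theta=h$ therefore becomes
$$V_{n-1}-V_n=2(d_n+\sigma u_n^2)X_n-2\zeta_nh_n,\qquad d_n=Dk_n^2u_n^2.\tag{10}$$

This form shows the mechanism. We have $B\zeta=0$ exactly. For constant $\Delta_n$, the static inviscid recursion has characteristic polynomial $(z-1)^3(z+1)$, with solutions $X_n=1,\ n,\ n^2,\ (-1)^n$. Only the last is the Obukhov–Corrsin solution $\theta_n\propto u_n$, and the forcing excites $n^2$.

Define the diffusive shell as an integer
$$L=\tfrac34\log_\lambda(1/D)+O(1),$$
where the bounded shift is chosen so that $L+2\le M$. This is possible by (4). Then $d_n\asymp\lambda^{4(n-L)/3}$ for $n\le L+2$. Writing $\chi=\sum_nDk_n^2|\theta_n|^2=\sum_n d_n|X_n|^2$ for the dissipation, we obtain
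$$|X_L|+|Y_L|+|Y_{L+1}|+|V_L|\le C\sqrt\chi,\qquad\sum_{j\le n}d_j|X_j|\le C\sqrt\chi\,r^{L-n}\quad(n\le L).\tag{11}$$
The second bound is the Cauchy–Schwarz inequality.

The last relation in (9) can be solved downward from any $b\le L$. For $1\le n<b$,
$$Y_n=p_nY_{b'}+\sum_{j=n+1,n+3,\dots\le b}p_{nj}V_j,\qquad p_n\asymp p_{nj}\asymp1,\tag{12}$$
where $b'\in\{b,b+1\}$ has the parity of $n$. The weights are positive and of order one because (5) bounds $\sum_{2\le j\le L}|\ln(\Delta_{j+1}/\Delta_j)|$.

**Lemma 2.** *Let $A\theta=h$ with $h$ real. Put $F=\zeta\cdot h$ and $H=\|h\|+L|F|$. Then*
$$\sqrt\chi+\max_{n\le L+1}|Y_n|+\|\theta-X_1\zeta\|+|X_1|/L\le CH.$$

*Proof.* Summing (10) and using (11) gives
$$V_n=2\sum_{j\le n}(\zeta_jh_j-d_jX_j)=2F+O\big(\|h\|r^n+\sqrt\chi\,r^{L-n}\big).\tag{13}$$
Put $E=H+\sqrt\chi$. By (11) and (12), $|Y_n|\le CE$. Hence $|X_1|\le CLE$, and $|X_n-X_1|\le CnE$ for $n\le L$. Beyond $L$ we have $Dk_n^2\ge c$, so $\sum_{n>L}\theta_n^2\le C\chi$. Since $u_n\le Cr^n$, these bounds give $\|\theta-X_1\zeta\|\le CE$. Finally,
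$$\chi=h\cdot\theta=FX_1+h\cdot(\theta-X_1\zeta)\le CH(H+\sqrt\chi),$$
so $\sqrt\chi\le CH$ and $E\le CH$. ∎

**Theorem 1.** *Under (4), there is a number $\rho\asymp1$ such that the static scalar satisfies, uniformly for $1\le n\le L$,*
$$\theta_n=(-1)^{n-1}\,\frac{(2-\delta)g}{2\lambda f}\,u_n\Big[(L-n)(\rho L-n)+O(L)\Big].\tag{14}$$
*Its dissipation is*
$$\chi=\frac{(2-\delta)g^2u_1}{2\lambda f}\,\rho L^2\asymp\ln^2D.\tag{15}$$
*If $n/L$ stays a fixed distance from $0$, $1$ and $\rho$, with $n<L$, the local exponent is*
$$\frac16\log_\lambda\frac{\theta_{n+6}}{\theta_n}=-\frac13-\frac1{\ln\lambda}\Big(\frac1{L-n}+\frac1{\rho L-n}\Big)+O(L^{-2}),\tag{16}$$
*where the error constant also depends on that distance.*

*Proof.* Here $h_n=g\delta_{n1}$ and $F=gu_1$, and the first error term in (13) is absent. Lemma 2 gives $\sqrt\chi\le CFL$. Conversely, inserting (12) and (13) in the boundary relation gives
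$$0=V_1+\Delta_2Y_2\ge cFL-C\sqrt\chi .$$
Thus $\rho:=2\Delta\chi/(FL)^2\asymp1$, which is (15).

By (5), (13) and Lemma 2, for $2\le n\le L$,
$$Y_{n-1}-Y_{n+1}=\frac{2F}\Delta+O\big(FL(r^n+r^{L-n})\big).$$
Summing outward from $n\approx L/2$, we get
$$Y_n=\frac F\Delta\Big[y_n-n+O\big(L(r^n+r^{L-n})\big)\Big],\tag{17}$$
where $y_n=O(L)$ depends only on the parity of $n$. Write $y_1+y_2=(1+\tilde\rho)L$. Since $X_L=O(FL)$,
$$X_n=X_L+\sum_{j=n}^{L-1}Y_j=\frac F{2\Delta}\Big[(L-n)(\tilde\rho L-n)+O(L)\Big].$$
The identity $\chi=FX_1$ shows that $\tilde\rho=\rho+O(1/L)$. This proves (14).

In the range of (16), Eq. (17) gives
$$X_n-X_{n+6}=\frac{3F}{\Delta}\big[(1+\rho)L-2n+O(1)\big].$$
By (5) and (7), $u_{n+6}/u_n$ equals $\lambda^{-2}$ up to an error exponentially small in $L$. Dividing by $X_n$ gives (16). ∎

Equation (16) accounts for the slow bending reported in [9], and shows why it extends through the whole inertial range. The average over six shells removes the oscillations of period two and three. The exponent does tend to $-1/3$, but the field has no limit: at every fixed $n$, $|\theta_n|\asymp k_n^{-1/3}\ln^2D$.

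Letting the Prandtl number grow does not restore a limit. Summing (10) over all shells gives $\sum_nd_nX_n=F$. By the Cauchy–Schwarz inequality and (6), $\chi\ge F^2/\sum_nd_n=(g^2u_1/f)\,\nu/D$.

## IV. Scaling of the eigenvalue spectrum

The Jacobian of (1) is block triangular [9]. Its velocity block was studied in [11,12], and its scalar block has the spectrum of $-A$. Antisymmetry of $B$ gives only $\operatorname{Re}\sigma\le-Dk_1^2$. The actual damping is much stronger.

**Theorem 2.** *Under (4), $-A$ has a simple real eigenvalue*
$$\sigma_1=-\frac{2\Delta}{\rho L^2\|u\|^2}\big(1+O(1/L)\big)\asymp-\frac1{\ln^2D},\tag{18}$$
*with $\rho$ as in Theorem 1. Its spectral projector is $\mathcal P=\zeta\zeta^T/\|u\|^2+O(1/L)$. Every other eigenvalue satisfies $\operatorname{Re}\sigma\le-c(1+|\sigma|)$, and*
$$\|e^{-tA}-e^{\sigma_1t}\mathcal P\|\le Ce^{-ct}\qquad(t\ge0).\tag{19}$$

The proof has three parts. We first treat a neighborhood of the origin, then the rest of the imaginary axis, and then combine the two.

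*Near the origin.* Decompose $G=A^{-1}$ along $\zeta/\|u\|$ and its orthogonal complement. Lemma 2 gives
$$G=\begin{pmatrix}\alpha&v_1^T\\v_2&G'\end{pmatrix},\qquad\|v_1\|+\|v_2\|\le CL,\qquad\|G'\|\le C.$$
In the shell basis, $G_{11}=\chi/g^2$. The decomposition also gives $G_{11}=\alpha u_1^2/\|u\|^2+O(L)$. Hence
$$\alpha=\frac{\rho L^2\|u\|^2}{2\Delta}+O(L).$$

For $|z|\ge R_0$, with $R_0$ a large constant, the eigenvalues of $G$ are the zeros of
$$\Phi(z)=z-\alpha-v_1^T(z-G')^{-1}v_2 .$$
The last term is at most $CL^2/|z|\le\alpha/4$ in modulus. Rouché's theorem on $|z-\alpha|=\alpha/2$ shows that there is exactly one such zero. It is simple and real, and it equals $\alpha+O(1)$.

The corresponding right eigenvector is $(1,(z-G')^{-1}v_2)=(1,O(1/L))$, and the left one has the same form. Since $\sigma=-1/z$, this proves (18) and the formula for $\mathcal P$. It also shows that $\sigma_1$ is the only eigenvalue with $|\sigma|\le1/R_0$.

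On $|z|=R_0$ we have $|\Phi(z)|\ge\alpha/4\ge cL^2$, so block inversion bounds $(z-G)^{-1}$. Because $(\sigma+A)^{-1}=z[z(z-G)^{-1}-1]$,
$$\|(\sigma+A)^{-1}\|\le C\qquad\text{for }|\sigma|=1/R_0.\tag{20}$$

*The imaginary axis.* The mode $\zeta$ is slow because $Y$ and $V$ vanish on it. We must exclude oscillating modes for which $Y$ and $V$ vanish at small scales. This is done by a positivity property that holds for any positive velocity. It is an invariant-cone argument in the spirit of the oscillation theory of Gantmacher and Krein [15].

**Lemma 3.** *Let $\omega>0$ and $0\le a<b\le L$. Suppose that $Y_b=Y_{b+1}=Z_b=0$ and*
$$X_n=X_{n+1}+Y_n,\qquad Z_{n-1}=Z_n+u_n^2X_n\qquad(a<n\le b),$$
$$\Delta_nY_{n-1}=\Delta_{n+1}Y_{n+1}+2i\omega Z_n\qquad(a+1<n\le b).$$
*Then $\sum_{a<n\le b}u_n^2|X_n|^2\le\operatorname{Re}(Z_a^*X_{a+1})$.*

*Proof.* Let $\Omega$ be the closed first quadrant of $\mathbb C$. It is closed under addition and under $z\mapsto iz^*$. Define
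$$P_n=Z_n^*X_{n+1},\qquad R_n=Z_n^*Y_n,\qquad S_n=X_{n+1}^*Y_n,\qquad T_n=\Delta_{n+1}Y_{n+1}^*Y_n,$$
and $U_n=X_n^*Y_n=S_n+|Y_n|^2$. All of these vanish at $n=b$, and we set them to zero at $n=b+1$. The recursions give
$$\begin{aligned}P_{n-1}&=P_n+R_n+u_n^2|X_n|^2,\\ T_{n-1}&=T_n^*+2i\omega R_n^*,\\ \Delta_nS_{n-1}&=\Delta_{n+1}U_{n+1}+(T_n^*+2i\omega P_n^*)+2i\omega R_n^*,\\ \Delta_nR_{n-1}&=\Delta_{n+1}(R_{n+1}+u_{n+1}^2U_{n+1})+2i\omega|Z_n|^2+\Delta_nu_n^2S_{n-1}.\end{aligned}$$
Assume that $R_j,S_j\in\Omega$ for all $j\ge n$. The first identity gives $P_n\in\Omega$. The second gives $\operatorname{Re}T_n\ge0$ and
$$|\operatorname{Im}T_n|\le2\omega\sum_{j>n}\operatorname{Re}R_j\le2\omega\operatorname{Re}P_n .$$
Thus $T_n^*+2i\omega P_n^*\in\Omega$. The third identity now gives $S_{n-1}\in\Omega$, and the fourth gives $R_{n-1}\in\Omega$.

By downward induction, $R_j\in\Omega$ for all $j>a$. Summing the first identity over $a<n\le b$ proves the claim. ∎

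**Lemma 4.** *For each $\omega_0>0$ there is $C$ such that $\|(A+i\omega)^{-1}\|\le C/|\omega|$ for all real $|\omega|\ge\omega_0$.*

*Proof.* Constants may now depend on $\omega_0$. By conjugation we may take $\omega>0$. Let $(A+i\omega)\theta=h$, with $\|\theta\|=1$ and $\|h\|=\epsilon\omega$, $\epsilon\le1$. We must show that $\epsilon\ge c$. The variance balance gives $\chi\le\epsilon\omega$.

Choose $m\ge1$ with $k_m^{2/3}\asymp\omega$. For integers $K'\ge K\ge1$, to be fixed below, put $a=\max(m-K,0)$ and $b=m+K'$. Row $n$ of $B$ has entries $O(k_n^{2/3})$, so $|\theta_n|\le|h_n|/\omega+C\lambda^{2(n-m)/3}$. Hence
$$\sum_{n\le a}|\theta_n|^2\le2\epsilon^2+C\lambda^{-4K/3}.\tag{21}$$

If $b\ge L$, then $Dk_n^2\ge c_{K,K'}\,\omega$ for all $n>a$. Together with $\chi\le\epsilon\omega$, this gives
$$1\le C\lambda^{-4K/3}+C_{K,K'}\,\epsilon.\tag{22}$$

Now let $b<L$. Multiply $X,Y,V$ by $k_m^{-1/3}$, $u$ by $k_m^{1/3}$ and $\omega$ by $k_m^{-2/3}$, keeping $\Delta_n$ and $d_n$ unchanged. In these units $\omega\asymp1$, $|\theta_n|=u_n|X_n|$, and $u_n\asymp\lambda^{(m-n)/3}$ for $n\le L$. The bounds (11) hold with $\epsilon$ in place of $\chi$, and (10) reads
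$$V_{n-1}-V_n=2i\omega u_n^2X_n+2d_nX_n+O(\epsilon u_n).\tag{23}$$

We first show that $Y$ and $V$ are small well beyond shell $m$. Since $u_n^2|X_n|\le u_n$, summing (23) gives, for $m\le n\le L$,
$$V_n=v+O(r^{n-m}+\sqrt\epsilon\,r^{L-n}),\qquad v=V_L+2\sum_{j\le L}d_jX_j=O(\sqrt\epsilon).$$
By (12),
$$Y_n=vw_n+O(r^{n-m}+\sqrt\epsilon),\qquad w_n\asymp L-n.$$
Put $\ell=L-m$. The sum of these $Y_n$ over $m\le n<L$ is $X_m-X_L=O(1)$. Hence $|v|\ell^2\le C(1+\ell\sqrt\epsilon)$, and
$$|v|\ell\le C\min(\ell\sqrt\epsilon,\ \ell^{-1}+\sqrt\epsilon)\le C\epsilon^{1/4}.$$
We conclude that
$$|Y_n|+|V_n|\le C(r^{n-m}+\epsilon^{1/4})\qquad(m\le n\le L).\tag{24}$$
In particular, $|X_n|\le C(1+n-m)$ in this range. The shells beyond $L$ carry variance $O(\epsilon)$, by the dissipation bound. With $\eta=r^{K'}+\epsilon^{1/4}$, it follows that
$$\sum_{n>b}|\theta_n|^2\le CK'^3\eta.\tag{25}$$

Next let $X^0,Y^0,Z^0$ solve the recursion of Lemma 3 with $X^0_{b+1}=X_{b+1}$. Put $V^0=2i\omega Z^0$ and $\xi_n=X_n-X_n^0$. By (24), the terminal values $Y_b,Y_{b+1},V_b$ are $O(\eta)$. Equation (23) gives, for $a\le n\le b$,
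$$|V_n-V_n^0|\le C_KK'\eta+C\sum_{n<j\le b}u_j^2|\xi_j| .$$
Insert this in (12) and sum the differences $Y_j-Y_j^0$. For $a<n\le b$, this yields
$$|\xi_n|\le C_KK'^3\eta+C\sum_{n<j\le b}(j-a)^2u_j^2|\xi_j| .$$
Since $\sum_{j>a}(j-a)^2u_j^2\le C_K$, the discrete Gronwall inequality shows that $\xi_n$ and $V_a-V_a^0$ are at most $C_KK'^3\eta$ in modulus. If this error is at most one, Lemma 3 gives
$$\sum_{a<n\le b}|\theta_n|^2\le C|X_{a+1}V_a|+C_KK'^3\eta .$$
Otherwise the same inequality is trivial.

Here $|X_{a+1}|\le1/u_{a+1}\le C$. If $a=0$, then $V_a=0$. If $a>0$, then (9) and $|X_j|\le1/u_j$ give $|V_a|\le C\lambda^{-K/3}$. Adding (21) and (25), we obtain
$$1\le C\lambda^{-K/3}+C_KK'^3(r^{K'}+\epsilon^{1/4}).\tag{26}$$

Choose $K$ so that the first terms on the right of (22) and (26) are at most $1/4$. Then choose $K'$ so that $C_KK'^3r^{K'}\le1/4$. Both (22) and (26) now force $\epsilon\ge c$. ∎

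*Completion of the proof of Theorem 2.* Apply Lemma 4 with $\omega_0=1/(2R_0)$. A Neumann series extends its bound to the region
$$|\operatorname{Im}\sigma|\ge\omega_0,\qquad|\operatorname{Re}\sigma|\le c|\operatorname{Im}\sigma|,$$
which is therefore free of eigenvalues. Every eigenvalue other than $\sigma_1$ has $\operatorname{Re}\sigma<0$ and $|\sigma|>2\omega_0$. It follows that $\operatorname{Re}\sigma\le-c(1+|\sigma|)$.

Take the contour formed by the two rays $\operatorname{Re}\sigma=-c|\operatorname{Im}\sigma|$, $|\sigma|\ge1/R_0$, with $c$ small, joined by the left arc of the circle $|\sigma|=1/R_0$. All eigenvalues except $\sigma_1$ lie to its left, so
$$e^{-tA}-e^{\sigma_1t}\mathcal P=\frac1{2\pi i}\int e^{\sigma t}(\sigma+A)^{-1}d\sigma .$$
The resolvent is $O(1/|\sigma|)$ on the contour, by (20) and the extension of Lemma 4. This gives (19) for $t\ge1$. For $t\le1$ it follows from $\|e^{-tA}\|\le1$. ∎

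Thus a perturbation loses the variance orthogonal to $\zeta$, up to a fraction $O(L^{-2})$, at a rate independent of $D$. The component along $\zeta$ survives for a time of order $\ln^2D$. The constant forcing feeds that component during this time, which explains the amplitude in (14).

## V. Intermittency

We now return to the full dynamics (1), at fixed $N$ and $\nu,D>0$. Here $\delta$ is arbitrary and the forcing may act on any shell. Let $\langle\cdot\rangle$ be an average over a bounded ensemble of initial states, with infinitesimal perturbations normalized by $\|\delta u(0)\|=\|\delta\theta(0)\|=1$.

Let $R^{(u)}(\tau)$, $R^{(\theta)}(\tau)$ and $R^{(u+\theta)}(\tau)$ be the growth factors of the velocity, scalar and total perturbation. The generalized Lyapunov exponents of Benzi et al. [16] are
$$\Gamma(q)=\limsup_{\tau\to\infty}\frac1\tau\ln\langle R(\tau)^q\rangle .$$
When $\Gamma(q)=\gamma q+\mu q^2/2+o(q^2)$ as $q\downarrow0$, the coefficient $\gamma$ is the Lyapunov exponent and $\mu$ is the intermittency parameter.

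The following statement uses only the damping of scalar perturbations, which was noted in [9,17].

**Theorem 3.** *If $q>0$ and $\Gamma^{(u)}(q)\ge0$, then $\Gamma^{(\theta)}(q)\le\Gamma^{(u+\theta)}(q)=\Gamma^{(u)}(q)$.*

*Proof.* The energy and variance balances keep $u$ and $\theta$ bounded. Advection conserves $\|\delta\theta\|$ and diffusion decreases it, so $\frac d{dt}\|\delta\theta\|\le C\|\delta u\|$. The Jacobian is bounded, so $\|\delta u(t)\|\le C\|\delta u(\lfloor t\rfloor)\|$. Therefore $R^{(\theta)}(\tau)\le C\sum_{j=0}^{\lfloor\tau\rfloor}R^{(u)}(j)$, and
$$\langle R^{(\theta)}(\tau)^q\rangle\le C^q(1+\tau)^q\sum_{j=0}^{\lfloor\tau\rfloor}\langle R^{(u)}(j)^q\rangle .$$
This gives $\Gamma^{(\theta)}(q)\le\Gamma^{(u)}(q)$. The equality follows from $R^{(u)}/\sqrt2\le R^{(u+\theta)}\le\max(R^{(u)},R^{(\theta)})$. ∎

Suppose the velocity is chaotic, $\gamma^{(u)}>0$, and the expansions in $q$ exist. Then $\gamma^{(u+\theta)}=\gamma^{(u)}$ and $\mu^{(u+\theta)}=\mu^{(u)}$. Moreover, $\gamma^{(\theta)}=\gamma^{(u)}$ implies $\mu^{(\theta)}\le\mu^{(u)}$.

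Kockelkoren and Jensen measured equal Lyapunov exponents, with $\mu^{(u)}=0.125$, $\mu^{(u+\theta)}=0.127$ and $\mu^{(\theta)}=0.151$, each $\pm0.003$. The first two values agree with Theorem 3. The excess in the third cannot be present in the long-time coefficient defined above. They estimated $\mu$ from the variance of $\ln R$ along a trajectory, and identifying that variance with our coefficient involves an exchange of limits that we have not proved.

## VI. Conclusions and outlook

At the Kolmogorov fixed point, the advection matrix has an exact null vector that belongs to a triple characteristic root. As a result, the static scalar and its dissipation diverge like $\ln^2D$, and one eigenvalue approaches zero like $1/\ln^2D$. A single number $\rho$ fixes the profile, the dissipation and this eigenvalue to leading order. The rest of the spectrum stays uniformly damped.

We have bounded $\rho$ above and below but have not computed it. The velocity fixed point oscillates with $\ln\nu$ [11], and $\rho$ may do the same. At unbounded Prandtl number we have only the lower bound on the dissipation given in Sec. III. Theorems 1 and 2 concern the static velocity, and it remains open whether the null vector affects the scalar structure functions in the chaotic regime.
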